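\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathscr{E}}
\newcommand{\hd}{\overline{d}}
\newcommand{\hS}{\overline{S}}
\newcommand{\hL}{\overline{\Lambda}{}}
\newcommand{\hJ}{\overline{J}{}^{\infty}}
\newcommand{\hj}{\overline{\jmath}}
\newcommand{\CDiff}{\mathscr{C}\mathrm{Diff}}
\newcommand{\VD}{V\mathrm{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\sO}{\mathsf{O}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

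\title{\bf A Green Formula and the Degeneracy\\ of the Covariant Phase Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solution space of a system of Euler--Lagrange equations carries a closed
secondary $2$--form $\bom$. Vitagliano computed insertion into $\bom$ in terms
of the linearized equations and their compatibility operator, and so showed
that its non--trivial kernel consists exactly of the gauge symmetries. We give
a short proof of his theorem in its original generality. We insert a vertical
vector field, not assumed to be evolutionary or tangent to the equation, into
the vertical differential of the first variation formula. Both halves of the
theorem can be read off from the resulting identity, and so can the
self--adjointness of the linearized equations.
\end{abstract}

\noindent\textbf{List of Main Symbols}\smallskip

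\noindent
\begin{tabular}{ll}
$\hd$, $d^V$, $\hS$ & horizontal, vertical and Spencer differentials\\
$\hJ\varkappa$ & vertical vector fields along the prolonged equation $\E$\\
$\ell$, $\Delta_1$ & linearized equation and a compatibility operator for it\\
$\bD^r$, $\bL^{p,q}$ & secondary vector fields and secondary $p$--forms\\
$w$, $\bom$ & symplectic current along $\E$ and its class on $\E$\\
$\bOm$ & insertion of secondary vector fields into $\bom$
\end{tabular}

\section*{Introduction}

The solutions of the Euler--Lagrange equations of a field theory make up its
covariant phase space (CPS). The first variation formula equips the CPS with a
closed $2$--form $\bom$ \cite{z87,cw87}, and gauge symmetries are null
directions of this form \cite{lw90} (see \cite{k14,gs23,d23} for later
treatments). In Vinogradov's secondary calculus \cite{v84,v01}, vector fields
and forms on the CPS are cohomology classes on the infinite prolongation $\E$
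of the equations, and one can ask for \emph{all} the null directions.
Vitagliano \cite[Theorem 19]{vi09} gave the complete answer. Let $\ell$ be the
linearization of the equations and $\Delta_1$ a compatibility operator for it.
Insertion into $\bom$ can be non--zero only in degrees $0$ and $1$, and his
theorem identifies it there with the obvious maps
\[
\ker\ell\longrightarrow\ker\ell/\im\Delta_1^\dag ,\qquad
\ker\Delta_1/\im\ell\longrightarrow\coker\ell .
\]

The proof in \cite{vi09} handles the two degrees by separate computations on
the ambient jet space. Each of them extends its data off $\E$, trades
insertions for Lie derivatives, and appeals to a lemma on Lie derivatives of
source forms. The second also expands a jet in a formal infinite series of
evolutionary vector fields and works with it term by term. We know of no other
proof of the whole statement.

Our aim is to give a proof in which none of these steps occurs. Let $w$ be the
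symplectic current with its coefficients restricted to $\E$. One application
of the Leibniz rule shows that \emph{every} vertical vector field $X$ along
$\E$ satisfies
\[
\hd\circ w_X+w_{\hS X}=X_\sO\circ\ell-h_\ell X .
\]
Here $w_Z$ is the insertion of $Z$ into $w$, read as a differential operator,
$X_\sO$ is the component of $X$ of order zero, and $h_\ell X$ is the derivative
of the equations along $X$. The statement in degree $0$ is the case where
$\hS X$ and $h_\ell X$ vanish. The statement in degree $1$ is the same formula
integrated by parts. The self--adjointness of $\ell$, which is quoted in
\cite{vi09}, comes out on the way.

For evolutionary $X$ the formula is well known: it says that the symplectic
current is a Green form for $\ell$ (see, for instance, \cite{lw90,cf02,gm22}).
The first computation in \cite{vi09} arrives at a case of it, and the second
contains the integration by parts that underlies the term $w_{\hS X}$. Our
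contribution is to keep this term, so that the formula holds for all $X$, and
to observe that it then contains the entire theorem.

Section \ref{Sec1} sets up secondary calculus. Besides the Leibniz rule, it
contains the four classical isomorphisms that enter the \emph{statement} of the
theorem \cite{s69,v84,t91,ve98,kv98}. These are quoted in \cite{vi09}. To make
the paper self--contained we prove them, by shortened versions of the standard
arguments in \cite{ve98}. A reader who knows them needs only Section
\ref{Along} and the statement of Proposition \ref{Arrows}. Section \ref{Sec2}
contains the formula, the theorem and its corollaries.

\subsection*{Notations and Conventions}

Our signs are those of \cite{vi09}. Let $J^\infty$ be the space of infinite
jets of a fiber bundle over an $n$--dimensional manifold, with coordinates
$x^i,u^\alpha_I$. Multi--indices are unordered words, $\sO$ is the empty word,
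and repeated indices are summed. We write $D_i$ for total derivatives,
$\partial^I_\alpha=\partial/\partial u^\alpha_I$ and
$\omega^\alpha_I=du^\alpha_I-u^\alpha_{Ii}dx^i$. A $(p,q)$--form has degree $p$
in the $\omega^\alpha_I$ and degree $q$ in the $dx^i$. The de Rham differential
is the sum of anticommuting differentials $\hd$ and $d^V$, and
$\hd\omega^\alpha_I=dx^i\wedge\omega^\alpha_{Ii}$.

Let $i_\E:\E\hookrightarrow J^\infty$ be the infinite prolongation of a
formally integrable PDE $\Phi=0$. The letters $P,Q$ denote modules of sections
of finite rank vector bundles over $\E$, and $\hL^q$ is the module of
horizontal $q$--forms on $\E$. Linear operators in total derivatives from $P$
to $Q$ form the module $\CDiff(P,Q)$. We put $P^\dag=\mathrm{Hom}(P,\hL^n)$,
with pairing $\langle\cdot,\cdot\rangle$, and denote the formal adjoint of an
operator $\square$ by $\square^\dag$.

We regard elements of $P^\dag$ as operators $P\to\hL^n$ of order zero, and
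likewise elements of $P=P^{\dag\dag}$ as operators $P^\dag\to\hL^n$.
\emph{Integration by parts} is the map
$\CDiff(P,\hL^n)\ni\square\mapsto\square^\dag1\in P^\dag$, locally
$\square^I_aD_I\mapsto(-1)^{|I|}D_I(\square^I_a)$. It obeys the rules
\begin{equation}\label{parts}
\varphi^\dag1=\varphi\quad(\varphi\in P^\dag),\qquad
(\hd\circ\square)^\dag1=0,\qquad
(\nabla\circ\Delta)^\dag1=\Delta^\dag(\nabla^\dag1).
\end{equation}

\section{Secondary Calculus}\label{Sec1}

\subsection{Vector Fields and Forms along a PDE}\label{Along}

Let $\hJ P$ be the inverse limit of the modules $\overline{J}{}^kP$ of
horizontal $k$--jets. Locally, $X\in\hJ P$ is an arbitrary family $(X^a_I)$ of
functions on $\E$, and its lowest component $X_\sO$ belongs to $P$. The jet of
$p\in P$ is $\hj p=(D_Ip^a)$. An operator $\square=\square^ID_I:P\to Q$
determines the homomorphism $h_\square X=\square^IX_I$ and its prolongation
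$h^\infty_\square:\hJ P\to\hJ Q$. They satisfy
\[
h_\square\hj p=\square p,\qquad h^\infty_\square\hj p=\hj\square p,\qquad
(h^\infty_\square X)_\sO=h_\square X .
\]
The \emph{Spencer differential} of $\hJ P\otimes\hL$ is given by
\[
(\hS X)^a_I=(D_iX^a_I-X^a_{Ii})\,dx^i,\qquad
\hS(X\otimes\sigma)=\hS X\wedge\sigma+X\otimes\hd\sigma .
\]
It commutes with the maps $h^\infty_\square$, and $\hS X=0$ iff $X=\hj X_\sO$.

Let $\varkappa$ be the module of generating sections
$\chi=\chi^\alpha\partial^\sO_\alpha$ with coefficients in $C^\infty(\E)$. Then
$\hJ\varkappa$ is the module of vertical vector fields
$X=X^\alpha_I\partial^I_\alpha$ \emph{along} $\E$, and the $\hj\chi$ are the
evolutionary ones. The fields tangent to $\E$ form a submodule $\VD(\E)$, on
which $\hS$ is the usual differential $(\hS X)(D_i)=[D_i,X]$.

A \emph{form along $\E$} is a form on $J^\infty$ whose coefficients have been
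restricted to $\E$; the $\omega^\alpha_I$ remain independent. Since the $D_i$
are tangent to $\E$, the differential $\hd$ acts on such forms. So does the
insertion $i_X$ of any $X\in\hJ\varkappa$, and we put
$i_{X\otimes\sigma}=\sigma\wedge i_X$. The pull--back $i_\E^\ast$ to forms
\emph{on} $\E$ commutes with $\hd$ and with insertions of tangent fields.

\begin{lemma}[Leibniz rule]\label{Leibniz}
For $Z\in\hJ\varkappa\otimes\hL^r$ one has
$\hd\, i_Z+(-1)^r i_Z\hd=i_{\hS Z}$.
\end{lemma}

\begin{proof}
For $Z=X$ of degree $0$, both sides are derivations which kill functions and
the $dx^i$, and send $\omega^\alpha_I$ to
$(D_iX^\alpha_I-X^\alpha_{Ii})dx^i$. For $Z=X\otimes\sigma$, multiply this case
by $\sigma$.
\end{proof}

A $(1,q)$--form $\rho$ along $\E$ is the same thing as an operator
$\square_\rho\in\CDiff(\varkappa,\hL^q)$, namely
$\square_\rho\psi=i_{\hj\psi}\rho$. Since $\hS\hj\psi=0$, the lemma gives
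\begin{equation}\label{sign}
\square_{\hd\rho}=-\hd\circ\square_\rho .
\end{equation}
We write $\eta^\ast\square_\rho=i_\E^\ast\rho$.

\begin{definition}
The space of \emph{secondary vector fields} of degree $r$ is
$\bD^r=H^r(\VD(\E)\otimes\hL,\hS)$. The space $\bL^{p,q}$ of \emph{secondary
$p$--forms} of degree $q$ is the $\hd$--cohomology of $(p,q)$--forms on $\E$.
\end{definition}

\subsection{The Formal Poincar\'e Lemma}

\begin{lemma}\label{Poincare}
The complex $(\hJ P\otimes\hL,\hS)$ has cohomology only in degree $0$, and
$\hj$ identifies it with $P$. The complex $(\CDiff(P,\hL),\hd\circ{})$ has
cohomology only in degree $n$, and integration by parts identifies it with
$P^\dag$.
\end{lemma}

\begin{proof}
Call \emph{leading term} the lowest non--zero component of a jet, respectively
the principal symbol of an operator. It is a $q$--form whose coefficients are
homogeneous polynomials, of degree $k$ say, in variables $\xi^i$, respectively
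$p_i$. On leading terms the differentials act as
$-dx^i\wedge\partial/\partial\xi^i$, respectively $p_i\,dx^i\wedge{}$. Their
anticommutators with the globally defined homomorphisms $\xi^j i_{D_j}$,
respectively $i_{D_j}\partial/\partial p_j$, are the numbers $-(k+q)$,
respectively $k+n-q$. Unless this number is zero, the leading term of a cocycle
can therefore be removed by subtracting a coboundary.

For jets and $q>0$, the successive corrections vanish to ever higher order, so
they add up to a primitive. The case $q=0$ was noted above. For operators, the
order drops at each step. The process ends with $0$ if $q<n$, and with an
element of $P^\dag$ if $q=n$. By \eqref{parts}, this element is
$\square^\dag1$, and it vanishes on coboundaries.
\end{proof}

\subsection{Compatibility Operators}\label{Comp}

Let $\ell:\varkappa\to P_1$,
$(\ell\chi)^a=(\partial^I_\alpha\Phi^a)|_\E\,D_I\chi^\alpha$, be the
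linearization of $\Phi$, and let $\Delta_1:P_1\to P_2$ be a regular
compatibility operator for it \cite{g67,kv98}. We work in the setting of
\cite[Sections 1.5, 1.6]{vi09}, of which we use two properties. First, the
sequence
\begin{equation}\label{jets}
0\longrightarrow\VD(\E)\longrightarrow\hJ\varkappa
\xrightarrow{\ h^\infty_\ell\ }\hJ P_1
\xrightarrow{\ h^\infty_{\Delta_1}\ }\hJ P_2
\end{equation}
is exact. (Exactness at $\hJ\varkappa$ is the regularity of $\E$, and exactness
at $\hJ P_1$ is the definition of a compatibility operator.) Second, $\ell$ and
$\Delta_1$ are formally integrable. For an operator $\Delta:P\to Q$ of order
$k$, this means that the finite prolongations
$h^l_\Delta:\overline{J}{}^{k+l}P\to\overline{J}{}^lQ$ have constant rank and
that each $\ker h^{l+1}_\Delta$ projects onto $\ker h^l_\Delta$.

\begin{lemma}\label{Dual}
The following sequence, which ends with the $(1,\bullet)$--forms on $\E$, is
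exact:
\[
\CDiff(P_2,\hL)\xrightarrow{\circ\Delta_1}\CDiff(P_1,\hL)
\xrightarrow{\circ\ell}\CDiff(\varkappa,\hL)
\xrightarrow{\eta^\ast}\Lambda^{1,\bullet}(\E)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
It is a complex, because $\Delta_1\circ\ell=0$ and $\nabla\circ\ell$
corresponds to a combination of the forms $d^VD_I\Phi^a$. The map $\eta^\ast$
is onto, because forms on $\E$ extend to $J^\infty$. Suppose that
$\eta^\ast\square=0$, respectively $\square\circ\ell=0$, and put $\Delta=\ell$,
respectively $\Delta=\Delta_1$. By \eqref{jets}, $h_\square$ vanishes on
$\ker h^\infty_\Delta$. By formal integrability it then vanishes on
$\ker h^l_\Delta$ for large $l$. As $h^l_\Delta$ has constant rank, $h_\square$
factors through it, that is, $\square=\nabla\circ\Delta$ for some $\nabla$.
\end{proof}

\begin{proposition}\label{Arrows}
The following rules define isomorphisms:
\begin{align*}
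a_0&:\ker\ell\to\bD^0, & \chi&\mapsto\hj\chi;\\
a_1&:\ker\Delta_1/\im\ell\to\bD^1, &
[\varphi]&\mapsto[\hS X], &&\text{where }h^\infty_\ell X=\hj\varphi;\\
b_0&:\bL^{1,n-1}\to\ker\ell^\dag/\im\Delta_1^\dag, &
[\eta^\ast\square]&\mapsto[\nabla^\dag1],
&&\text{where }\hd\circ\square=\nabla\circ\ell;\\
b_1&:\bL^{1,n}\to\coker\ell^\dag, &
[\eta^\ast\square]&\mapsto[\square^\dag1].
\end{align*}
If $\Delta_1=0$, then $\bD^r=0$ for $r>1$ and $\bL^{1,q}=0$ for $q<n-1$.
\end{proposition}

\begin{proof}
Put $B=\im h^\infty_\ell\otimes\hL$ and $N=\ker\eta^\ast$. By \eqref{jets},
$H^0(B)=\hj(\ker\Delta_1)$. By Lemma \ref{Dual}, $N$ is the cokernel of
${}\circ\Delta_1$. Top degree cohomology is right exact, so Lemma
\ref{Poincare} gives $H^n(N)=P_1^\dag/\im\Delta_1^\dag$, via
$[\nabla\circ\ell]\mapsto[\nabla^\dag1]$. By the same lemma, the long exact
sequences of the subcomplexes $\VD(\E)\otimes\hL\subset\hJ\varkappa\otimes\hL$
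and $N\subset\CDiff(\varkappa,\hL)$ now read
\begin{gather*}
0\to\bD^0\to\varkappa\xrightarrow{\ \ell\ }\ker\Delta_1\to\bD^1\to0,\\
0\to\bL^{1,n-1}\to P_1^\dag/\im\Delta_1^\dag
\xrightarrow{\ \ell^\dag\ }\varkappa^\dag\to\bL^{1,n}\to0 .
\end{gather*}
The two connecting maps give $a_1$ and $b_0$. The other two unlabelled maps
between non--zero terms give the inverses of $a_0$ and $b_1$. If $\Delta_1=0$,
then $B=\hJ P_1\otimes\hL$ and $N\simeq\CDiff(P_1,\hL)$, and the same long
exact sequences yield the last claim.
\end{proof}

These are exactly the isomorphisms described in \cite[Section 1.6]{vi09}.

\section{The Covariant Phase Space}\label{Sec2}

\subsection{The Zuckerman Form}

Let $\mathscr{L}$ be a Lagrangian density of any order, that is, a
$(0,n)$--form on $J^\infty$. The first variation formula reads
\begin{equation}\label{first}
d^V\mathscr{L}-\bE=\hd\theta,\qquad
\bE=E_\alpha\,\omega^\alpha_\sO\wedge d^nx ,
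\end{equation}
where the $E_\alpha$ are the Euler--Lagrange expressions and $\theta$ is a
$(1,n-1)$--form. (It is Lemma \ref{Poincare} for $\E=J^\infty$.) From now on
$\E$ is the infinite prolongation of $\bE=0$, in the setting of Section
\ref{Comp}. Thus $P_1=\varkappa^\dag$ and
$\ell:\varkappa\to\varkappa^\dag$.

Let $w$ be the $(2,n-1)$--form $-d^V\theta$, regarded as a form along $\E$.
Applying $d^V$ to \eqref{first} and restricting coefficients, we get
\begin{equation}\label{dw}
\hd w=-d^V\bE
=-(\partial^I_\beta E_\alpha)\,\omega^\beta_I\wedge\omega^\alpha_\sO\wedge d^nx .
\end{equation}
The right hand side pulls back to zero on $\E$, so $i_\E^\ast w$ is
$\hd$--closed.

\begin{definition}
The \emph{Zuckerman form} is $\bom=[i_\E^\ast w]\in\bL^{2,n-1}$. Insertion into
$\bom$ is the map $\bOm$ with components
\[
\bOm^r:\bD^r\longrightarrow\bL^{1,n-1+r},\qquad
[Z]\longmapsto(-1)^r[i_Z\,i_\E^\ast w].
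\]
The kernel of $\bOm$ is the \emph{degeneracy distribution} $\ker\bom$.
\end{definition}

Lemma \ref{Leibniz} shows that $\bOm$ is well defined. The class $\bom$ depends
only on the action \cite{z87,vi09}, but we do not need this: what follows holds
for any choice of $\mathscr{L}$ and $\theta$.

\subsection{A Green Formula for All Vertical Vector Fields}

For $Z\in\hJ\varkappa\otimes\hL^r$ let $w_Z$ be the operator
$\psi\mapsto i_{\hj\psi}\,i_Zw$. If $Z$ is tangent to $\E$ and $\hS Z=0$, then
\begin{equation}\label{Om}
\bOm^r[Z]=(-1)^r[\eta^\ast w_Z].
\end{equation}

\begin{lemma}\label{GreenLemma}
Every $X\in\hJ\varkappa$ satisfies, in $\CDiff(\varkappa,\hL^n)$,
\begin{equation}\label{Green}
\hd\circ w_X+w_{\hS X}=X_\sO\circ\ell-h_\ell X .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Leibniz} and \eqref{dw},
$\hd\,i_Xw-i_{\hS X}w=i_X\,d^V\bE$. Insert $\hj\psi$. By \eqref{sign}, the left
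hand side becomes $-\hd(w_X\psi)-w_{\hS X}\psi$. The right hand side becomes
\[
(\partial^I_\beta E_\alpha)
\bigl(X^\beta_I\,\psi^\alpha-X^\alpha_\sO\,D_I\psi^\beta\bigr)\,d^nx
=\langle h_\ell X,\psi\rangle-\langle\ell\psi,X_\sO\rangle .\qedhere
\]
\end{proof}

\begin{example}[free particle]
Let $n=1$, and label components by the number of derivatives. For
$\mathscr{L}=\frac12u_1^2\,dx$ one has $\ell=-D^2$, $\theta=-u_1\omega_0$ and
$w=\omega_1\wedge\omega_0$. The coefficient of $dx$ in \eqref{Green}, evaluated
on $\psi$, is the identity
\[
D(X_1\psi-X_0D\psi)-\bigl((DX_1-X_2)\psi-(DX_0-X_1)D\psi\bigr)
=-X_0D^2\psi+X_2\psi .
\]
\end{example}

\subsection{The Degeneracy Distribution}

\begin{theorem}[Vitagliano]\label{Main}
The operator $\ell$ is self--adjoint, and the diagrams
\[
\begin{CD}
\bD^0 @>{\bOm^0}>> \bL^{1,n-1}\\
@A{a_0}A{\simeq}A @V{\simeq}V{b_0}V\\
\ker\ell @>>> \ker\ell/\im\Delta_1^\dag
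\end{CD}
\qquad\qquad
\begin{CD}
\bD^1 @>{\bOm^1}>> \bL^{1,n}\\
@A{a_1}A{\simeq}A @V{\simeq}V{b_1}V\\
\ker\Delta_1/\im\ell @>>> \coker\ell
\end{CD}
\]
commute, the bottom arrows being the projection and the inclusion. Thus
$\bOm^0$ is onto with kernel $a_0(\im\Delta_1^\dag)$, and $\bOm^1$ is injective
with cokernel $\varkappa^\dag/\ker\Delta_1$.
\end{theorem}

\begin{proof}
Integrate \eqref{Green} by parts. By \eqref{parts}, for every $X$,
\begin{equation}\label{integrated}
(w_{\hS X})^\dag1=\ell^\dag X_\sO-h_\ell X .
\end{equation}
For $X=\hj\chi$ this says $0=\ell^\dag\chi-\ell\chi$. So $\ell=\ell^\dag$, and
the diagrams make sense.

Let $\ell\chi=0$ and $X=\hj\chi$. Then \eqref{Green} reads
$\hd\circ w_X=\chi\circ\ell$. By \eqref{Om} and the definition of $b_0$,
\[
b_0\bOm^0a_0\chi=b_0[\eta^\ast w_X]=[\chi^\dag1]=[\chi].
\]

Let $\Delta_1\varphi=0$ and $h^\infty_\ell X=\hj\varphi$, so that
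$h_\ell X=\varphi$. By \eqref{Om} and \eqref{integrated},
\[
b_1\bOm^1a_1[\varphi]=-b_1[\eta^\ast w_{\hS X}]
=[\varphi-\ell X_\sO]=[\varphi].\qedhere
\]
\end{proof}

We record the two consequences drawn in \cite{vi09} about the size of
$\ker\bom$. As there, $\mathfrak{g}=\im\Delta_1^\dag$ is called the space of
\emph{gauge symmetries}, and the equations are called \emph{irreducible} if
$\Delta_1$ can be taken to be $0$.

\begin{corollary}
$\ker\bom=a_0(\mathfrak{g})\oplus\bigoplus_{r>1}\bD^r$.
\end{corollary}

\begin{proof}
The map $\bOm$ is homogeneous, and for $r>1$ the target of $\bOm^r$ is zero.
\end{proof}

\begin{corollary}
The map $\bOm:\bD^\bullet\to\bL^{1,\bullet}$ is injective iff it is bijective
iff the Euler--Lagrange equations are irreducible.
\end{corollary}

\begin{proof}
If $\bOm$ is injective, then $\im\Delta_1^\dag=0$, so $\Delta_1=0$. If
$\Delta_1=0$, both bottom arrows in Theorem \ref{Main} are identities, and all
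other components of $\bD^\bullet$ and $\bL^{1,\bullet}$ vanish by Proposition
\ref{Arrows}.
\end{proof}

\section*{Conclusions}

The description of the degeneracy distribution of the CPS follows from the
equation $\hd w=-d^V\bE$ and the Leibniz rule. The Lagrangian served only to
produce $w$. Hence Theorem \ref{Main} holds, with the same proof, for any
source form $\bE$ whose equation is as in Section \ref{Comp} and any
$(2,n-1)$--form $w$ along $\E$ that satisfies \eqref{dw}. The regularity
assumptions and the Poincar\'e lemma are needed only to make the vertical arrows
well defined isomorphisms. We have not addressed the secondary symplectic
reduction of the CPS proposed in \cite[Section 2.5]{vi09}.

\end{document}
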